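\documentclass[pre,twocolumn]{revtex4}

\usepackage{amsmath}
\usepackage{mathrsfs}

\begin{document}

\title{Subordinated L{\'e}vy flights in potentials and under partial
monitoring: first passage times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the first passage problem for a process subordinated to a L{\'e}vy
flight, or to diffusion in a logarithmic potential, when the path hidden inside
each jump is seen by the boundary with probability $q$. We obtain the Mellin
transform of the first passage time density, and the exponent and amplitude of
its tail. The Sparre Andersen law and the result of Sokolov and Metzler are
special cases. We prove that the exponent is universal for random walks,
potentials and clocks with the same large-scale behavior. A force of finite
range is enough to change the exponent $3/2$, and decay faster than $t^{-2}$
disappears for every $q<1$.
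\end{abstract}

\maketitle

The time at which a random motion first meets an absorbing boundary governs
reaction rates, search efficiencies and ruin probabilities \cite{feller}. For a
symmetric random walk on a half-line, the Sparre Andersen theorem fixes the
decay $f(t)\propto t^{-3/2}$ of the first passage time density (FPTD). For a
L{\'e}vy flight (LF) of index $\gamma$, the method of images gives
$t^{-1-1/\gamma}$ instead \cite{chech}. Sokolov and Metzler \cite{some}
explained the discrepancy by subordination. They ran a parent LF of index
$\alpha$ on a one-sided stable clock of index $\beta$, which produces an LF of
index $\gamma=\alpha\beta$. Letting the boundary act on the entire parent path,
they found
\begin{equation}\label{SM}
f(t)\propto t^{-\delta},\qquad \delta=1+\frac{1}{2\beta}.
\end{equation}

Two extreme situations are now well understood. The one behind Eq.~(\ref{SM}) is
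known as the subordinate killed process \cite{sovo}, or first passage of the
second kind \cite{hurd}. In the other, the boundary sees only the end points of
the jumps. Its FPTD is known for LFs \cite{koren,kuz} and for many other
subordinate Brownian motions \cite{kmr}, by Wiener-Hopf methods that rest on
translation invariance. The second situation arises from the first by repeated
restarts \cite{sovo}, which Hurd and Kuznetsov \cite{huku} turned into an
approximation scheme. Continuously varying exponents are known for LFs that are
reinjected after landing beyond the boundary \cite{budd,kpv,ksv}. More
generally, the lifetime of a positive self-similar Markov process can be
expressed through the Wiener-Hopf factors of an associated L{\'e}vy process,
provided that these can be found \cite{pasa}.

We are not aware of a solution for a boundary that sees part of the hidden path.
Nor do we know of one for end point detection when the parent moves in a
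potential, although subordination is a standard way of coupling LFs to a force
field \cite{skb,brso}. (The free kernel of subordinated skew Brownian motion is
studied in Ref.~\cite{skew}.) Below we solve both problems at once. We first
obtain the FPTD at all times for scale-invariant parents, and then prove that
its exponent persists without scale invariance. The longer proofs are given in
the Appendices.

Let the parent $X(T)$ start at $x_0>0$, and let $T(t)$ be an independent stable
subordinator with $\langle e^{-uT(t)}\rangle=e^{-tu^\beta}$, $0<\beta<1$. The
observed process is $Y(t)=X(T(t))$. Each jump of the clock is \emph{monitored},
independently, with probability $q$. The absorption time $\tau$ is the first
time at which either $Y(t)\le0$, or the parent visits $(-\infty,0]$ during a
monitored jump. We write $\mathscr{S}(t)=\Pr(\tau>t)$ and $f=-\mathscr{S}'$.
Thus $q=1$ is the model of Ref.~\cite{some}, and $q=0$ is the ordinary first
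passage of $Y$. The free propagator does not depend on $q$.

We begin with two families of parents.

(L) The symmetric LF with characteristic function $e^{-T|k|^\alpha}$,
$0<\alpha\le2$. For this family we set $\nu=1/2$.

(B) Diffusion with unit diffusion constant and temperature in the potential
\begin{equation}\label{pot}
V(x)=(2\nu-1)\ln|x|+V_\pm,\qquad \pm x>0,
\end{equation}
where $0<\nu<1$. This is the skew Bessel process of dimension $2-2\nu$
\cite{wat}. Its zeros form the closed range of a $\nu$-stable subordinator, and
its excursions are independently positive with probability
$p=e^{-V_+}/(e^{-V_+}+e^{-V_-})$. For this family we set $\alpha=2$.

In both cases operational time scales as $x^\alpha$ and clock time as
$x^\gamma$, with $\gamma=\alpha\beta$. We may therefore take $x_0=1$ for now.

Let $\zeta$ be the first passage time of the parent to $(-\infty,0]$, and let
$\sigma=\inf\{t:T(t)\ge\zeta\}$. In law, $\sigma$ equals $[\zeta/T(1)]^\beta$.
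With $\mu(a)=\langle\zeta^a\rangle$ this gives
\begin{equation}\label{M1}
M_1(a)\equiv\langle\sigma^{a/\beta}\rangle
=\mu(a)\frac{\Gamma(1+a/\beta)}{\Gamma(1+a)}
\end{equation}
for $-\beta<\mathrm{Re}\,a<\nu$. For (B), $1/(4\zeta)$ is gamma distributed with
shape $\nu$, so that
\begin{equation}\label{muB}
\mu(a)=4^{-a}\,\Gamma(\nu-a)/\Gamma(\nu).
\end{equation}
The function $\mu$ for (L) will be obtained shortly.

No absorption occurs before $\sigma$. At time $\sigma$ the walker survives if
the jump is unmonitored and $Y(\sigma)>0$, and the problem then starts afresh,
as in Refs.~\cite{sovo,huku}. We call such a stretch of time a \emph{round}. Put
$W=Y(\sigma)^\alpha$ on survival and $W=0$ otherwise. Scaling and the strong
Markov property give
\begin{equation}\label{perp}
\tau=\sum_{k\ge0}(W_1\cdots W_k)^\beta\sigma_{k+1},
\end{equation}
with independent copies $(\sigma_k,W_k)$ of $(\sigma,W)$. For $a>0$ we have
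$\langle W^a\rangle=(1-q)m(a)$, where
\begin{equation}
m(a)=\left\langle Y(\sigma)^{\alpha a};\,Y(\sigma)>0\right\rangle
\end{equation}
is the moment of the position at which the walker returns.

This moment can be calculated exactly. Appendix~\ref{appA} shows that for
$0\le a<a_*\equiv\min(\beta,\nu)$,
\begin{equation}\label{mB}
m(a)=\frac{p\,\sin\pi\beta\,\sin\pi\nu}{\sin\pi(\beta-a)\,\sin\pi(\nu-a)}
\end{equation}
for the family (B), and
\begin{multline}\label{mL}
m(a)=1+\frac{\sin\pi(\alpha a-\gamma/2)}{\pi}\,\Gamma(1+\alpha a)\\
\times\Gamma(\gamma-\alpha a)\,
\frac{\Gamma(1+a-\beta)\,\mu(a)}{\Gamma(1+a)\,\mu(a-\beta)}
\end{multline}
for the family (L). The function $m$ is convex, satisfies $m(0)<1$, and diverges
at $a_*$. Hence, for $q<1$,
\begin{equation}\label{D}
D(a)=1-(1-q)m(a)
\end{equation}
has exactly one zero $\theta$ in $(0,a_*)$, and this zero is simple. For (B),
with $\kappa=(1-q)p$, it is
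\begin{multline}\label{theta}
\theta=\frac{\beta+\nu}{2}-\frac{1}{2\pi}\arccos\big[\kappa\cos\pi(\beta+\nu)\\
+(1-\kappa)\cos\pi(\beta-\nu)\big].
\end{multline}

To find the law of $\tau$, consider $M(a)=\langle\tau^{a/\beta}\rangle$. Write
$\tau^w=w\int_0^\tau(\tau-t)^{w-1}dt$ with $w=a/\beta>0$. The Markov property at
time $t$ and scaling yield
\begin{equation}\label{rec}
M(a)=\frac{a}{\beta}\,I_q(a)\,M(a-\beta),
\end{equation}
where $I_q(a)=\langle\int_0^\tau Y(t)^{\alpha(a-\beta)}dt\rangle$. Splitting
this integral into rounds, we get
\begin{equation}\label{Iq}
I_q(a)=I_1(a)\sum_{k\ge0}[(1-q)m(a)]^k,
\end{equation}
which equals $I_1(a)/D(a)$ for $0<a<\theta$.

Let $\omega$ be the defective law of $\ln W$ on $\{W>0\}$, and let
$\Lambda=\sum_{n\ge1}\omega^{*n}/n$. This finite measure is determined by
\begin{equation}\label{Lam}
\int e^{ax}\Lambda(dx)=-\ln D(a),\qquad 0\le\mathrm{Re}\,a<\theta.
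\end{equation}
For (B) it has an elementary density on the real line,
\begin{equation}\label{LamB}
\frac{\Lambda(dx)}{dx}=\frac{e^{-\theta x}\big(1-e^{(\theta-\beta)x}\big)
\big(1-e^{(\theta-\nu)x}\big)}{x\,(1-e^{-x})}.
\end{equation}
Appendix~\ref{appB} solves the recursion (\ref{rec}) and proves our first
result.

\emph{Exact law. For both families, every $q<1$, and
$-\beta<\mathrm{Re}\,a<\theta$,}
\begin{align}
\langle\tau^{a/\beta}\rangle&=x_0^{\alpha a}M_1(a)\,Q(a),\label{mellin}\\
Q(a)&=\exp\int\frac{e^{ax}-1}{1-e^{-\beta x}}\,\Lambda(dx).\label{Q}
\end{align}
\emph{For some $\epsilon>0$, as $t\to\infty$,}
\begin{equation}\label{tail}
f(t)=\frac{M_1(\theta)\,Q(\theta-\beta)}{\beta(1-q)\,m'(\theta)}\,
\frac{x_0^{\alpha\theta}}{t^{1+\theta/\beta}}\big[1+O(t^{-\epsilon})\big].
\end{equation}

The result for (B) supplies the function $\mu$ needed for (L). For $\alpha=2$ it
is given by Eq.~(\ref{muB}) with $\nu=1/2$. For $\alpha<2$ the parent (L) is
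itself the process $Y$ built from (B) with $\nu=p=1/2$ and clock index
$\alpha/2$. Therefore
\begin{equation}\label{muL}
\mu(a)=M(\alpha a/2)\Big|_{\mathrm{(B)},\ \nu=p=1/2,\ \beta=\alpha/2,\ q=0}
\end{equation}
for $-1<\mathrm{Re}\,a<1/2$. This particular transform was first obtained by
Kuznetsov \cite{kuz} in terms of double gamma functions.

We now give up exact scale invariance. Let the clock be any driftless
subordinator, or any sum of independent, identically distributed positive
increments in discrete time. We require only that the tail $\bar\Pi(T)$ of its
jump measure vary regularly with index $-\beta$. Let the parent belong to one of
the following classes.

(L$'$) A symmetric random walk in the domain of attraction of the
$\alpha$-stable law, with an integer-valued clock. This includes the microscopic
model of Ref.~\cite{some}.

(B$'$) A recurrent strong Markov process that cannot change sign without
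visiting the origin. Let $n_\pm(T)$ be the rates of its positive and negative
excursions longer than $T$. We assume that $n_++n_-$ varies regularly with index
$-\nu\in(-1,0)$, and that $n_+/(n_++n_-)\to p\in(0,1)$. We also assume that
$\langle\zeta^r\rangle<\infty$ for $0<r<\nu$, and that $\sup_T\Pr(X(T)>0)<1$ for
a start at the origin.

The class (B$'$) contains diffusion in every continuously differentiable
potential with $V(x)-(2\nu-1)\ln|x|\to V_\pm$ as $x\to\pm\infty$.
Appendices~\ref{appC} and \ref{appD} prove our second result.

\emph{Universality. For $q<1$, any such clock, and any parent in
\textup{(L$'$)} or \textup{(B$'$)},}
\begin{equation}\label{univ}
\mathscr{S}(t)=t^{-\theta/\beta}\ell(t),
\end{equation}
\emph{where $\ell$ is slowly varying and $\theta$ is the exponent of
\textup{(L)} or \textup{(B)}, respectively. For \textup{(B$'$)} with the stable
clock, also $f(t)\sim(\theta/\beta)\,\mathscr{S}(t)/t$.}

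The factor $\ell$ depends on $x_0$ and on microscopic details, and we do not
determine it. Several cases of the exponent $\delta=1+\theta/\beta$ deserve
comment.

(i) For $q=1$ we have $\tau=\sigma$, and the pole of Eq.~(\ref{M1}) at $a=\nu$
gives $\delta=1+\nu/\beta$. For (L) this is Eq.~(\ref{SM}). For (L) with $q=0$,
the sine in Eq.~(\ref{mL}) vanishes at $\theta=\beta/2$, which is the Sparre
Andersen law. As a test of the amplitude, take the Cauchy flight,
$\beta=\nu=p=1/2$ and $q=0$. Then $\theta=1/4$, and $\Lambda$ is even with mass
$\ln2$, so that $Q(-1/4)=2^{-1/2}$. With $M_1(1/4)=2^{1/2}$ and $m'(1/4)=2\pi$
we obtain $f(t)\sim\pi^{-1}x_0^{1/2}t^{-3/2}$, in agreement with
Ref.~\cite{koren}.

(ii) For (L), as $q$ grows from $0$ towards $1$, $\theta$ increases continuously
and strictly from $\beta/2$ to $\min(\beta,1/2)$. A single pair $(\alpha,\beta)$
thus yields every exponent in the range
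\begin{equation}
3/2\le\delta<\min\{2,\,1+1/(2\beta)\}.
\end{equation}
For a Gaussian parent, Eq.~(\ref{theta}) becomes
\begin{equation}\label{arcsin}
\delta=\frac32+\frac{1}{\pi\gamma}\arcsin\Big(q\sin\frac{\pi\gamma}{2}\Big).
\end{equation}
The dependence on $q$ resembles persistence with partial survival \cite{mabr}
and the ricocheted LF \cite{budd,kpv}. Markovian gating of the boundary, in
contrast, leaves the exponent unchanged \cite{gated}.

(iii) For $\beta<1/2$, Eq.~(\ref{SM}) has $\delta>2$ and a finite mean first
passage time. This behavior is confined to $q=1$. For every $q<1$ we have
$\theta<\beta$, so that $\delta<2$ and the mean is infinite. Intuitively, one
unmonitored clock jump of size $t^{1/\beta}$ occurs with probability of order
$1/t$, and it carries the walker far enough to survive for a time $t$.

(iv) Let $q=0$, and let the parent diffuse under a force of finite range, so
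that $\nu=1/2$. With $\Delta V=V_+-V_-$ we find
\begin{equation}
\delta=\frac32+\frac{1}{\pi\gamma}
\arcsin\Big(\tanh\frac{\Delta V}{2}\,\sin\frac{\pi\gamma}{2}\Big),
\end{equation}
whatever the shape and position of the potential step. Such a force does not
affect the exponent of ordinary diffusion, nor that of the model with $q=1$.

(v) Let $q=0$, and let the potential be even with a logarithmic tail, so that
$p=1/2$. Then
\begin{equation}
\cos\pi(\beta+\nu-2\theta)=\cos\pi\beta\,\cos\pi\nu.
\end{equation}
The value $\delta=3/2$ occurs only for $\nu=1/2$. Repulsive tails give
$\delta<3/2$ and attractive tails give $\delta>3/2$. As $\beta\to1$ we recover
$\theta=\nu$, the persistence exponent of the parent.

In summary, the first passage law of a subordinated process is fixed by the
passage time of its parent together with one further function, the return moment
$m(a)$. Calculating this function gives the FPTD at all times for LFs and for
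logarithmic potentials, under any degree of monitoring. The resulting exponents
hold throughout the corresponding universality classes. They show that the
non-uniqueness found in Ref.~\cite{some} remains even when the parent and the
clock are both known, since the exponent also measures how much of the hidden
path the boundary can see.

\begin{appendix}

\section{Calculation of the return moment}\label{appA}

(i) \emph{The family \textup{(B)}.} A $\nu$-stable subordinator overshoots a
level $z$ by $zO_\nu$, where $O_\nu$ has the density
$\pi^{-1}\sin(\pi\nu)\,x^{-\nu}/(1+x)$ \cite{feller,bertoin}. Hence
\[
\langle O_\nu^a\rangle=\frac{\sin\pi\nu}{\sin\pi(\nu-a)},\qquad \nu-1<a<\nu.
\]
At the end of the first round, the parent has been running from the origin for
the operational time $u=\zeta O_\beta$. It is positive with probability $p$, and
the time to its next zero is
\[
\zeta'=\zeta O_\beta O_\nu .
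\]
The sign and the three factors are independent. (Products of overshoots also
occur for oscillating random walks \cite{rofo}.) On $\{Y(\sigma)>0\}$, the
Markov property gives the second representation
$\zeta'=Y(\sigma)^2\tilde\zeta$, with an independent copy $\tilde\zeta$ of
$\zeta$. Equating moments,
\[
m(a)\mu(a)=p\,\mu(a)\langle O_\beta^a\rangle\langle O_\nu^a\rangle ,
\]
which is Eq.~(\ref{mB}).

Converting the products of sines in $D(\theta)=0$ into cosines gives
Eq.~(\ref{theta}). The principal branch of the arccosine places $\theta$ between
$\max(0,\beta+\nu-1)$ and $a_*$, as required. With
$\bar\theta=\beta+\nu-\theta<1$, the same conversion gives
\[
D(a)=\frac{\sin\pi(\theta-a)\,\sin\pi(\bar\theta-a)}
{\sin\pi(\beta-a)\,\sin\pi(\nu-a)}.
\]
For $0<c<1$, the principal value of $\int e^{-cx}(1-e^{-x})^{-1}dx$ is
$\pi\cot\pi c$. Integrating over $c$, we obtain
\[
-\ln D(a)=\int e^{ax}\,
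\frac{e^{-\theta x}+e^{-\bar\theta x}-e^{-\beta x}-e^{-\nu x}}{x(1-e^{-x})}\,dx .
\]
Factoring the numerator proves Eq.~(\ref{LamB}).

(ii) \emph{The family \textup{(L)}.} Here we use Eq.~(\ref{muL}), which relies
only on part (i) and on Appendix~\ref{appB} for the family (B).
Equations~(\ref{M1}) and (\ref{rec}) with $q=1$ give
\[
I_1(a)=\frac{\Gamma(1+a-\beta)\,\mu(a)}{\Gamma(1+a)\,\mu(a-\beta)}.
\]
For $q=0$, $Y$ is a symmetric $\gamma$-stable process killed on leaving the
half-line. Its Green function is
\[
\frac{1}{\Gamma(\gamma/2)^2}\int_0^{\min(x,y)}[(x-v)(y-v)]^{\gamma/2-1}dv,
\]
see Theorem VI.20 of Ref.~\cite{bertoin}. We set $x=1$, multiply by
$y^{\alpha a-\gamma}$, and integrate first over $y$ and then over $v$. Both are
beta integrals, and for $0<a<\beta/2$,
\[
I_0(a)=\frac{\Gamma(\gamma/2-\alpha a)\,\Gamma(1+\alpha a-\gamma/2)}
{\Gamma(\gamma-\alpha a)\,\Gamma(1+\alpha a)}.
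\]
Since this is finite, Eq.~(\ref{Iq}) gives $m=1-I_1/I_0$. The reflection formula
turns this into Eq.~(\ref{mL}) on $(0,\beta/2)$.

The right-hand side of Eq.~(\ref{mL}) is analytic near the whole interval
$(0,a_*)$. By Landau's theorem, the Mellin transform of a positive measure is
singular at its abscissa of convergence. The identity therefore extends to
$a<a_*$. Finally, $m$ diverges at $a_*$, through $\Gamma(\gamma-\alpha a)$ if
$\beta\le1/2$ and through $\mu(a)$ if $\beta\ge1/2$.

\section{Solution of the moment recursion}\label{appB}

We use the periodicity argument of Refs.~\cite{kuz,kupa}. For $0<a<\theta$ we
have $a/\beta<1$, so subadditivity in Eq.~(\ref{perp}) gives
$M(a)\le M_1(a)/D(a)<\infty$. Then $M(a-\beta)$ is finite by Eq.~(\ref{rec}).
Thus $M$ is analytic in the strip $-\beta<\mathrm{Re}\,a<\theta$ and bounded on
closed substrips.

The integral in Eq.~(\ref{Q}) converges in the same strip, and Eq.~(\ref{Lam})
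implies
\begin{equation}\label{Qrec}
Q(a)=Q(a-\beta)/D(a),\qquad 0<\mathrm{Re}\,a<\theta .
\end{equation}
For real $b$ and $y$,
\[
\ln\frac{|Q(b+iy)|}{Q(b)}=-\int e^{bx}\frac{1-\cos yx}{1-e^{-\beta x}}\Lambda(dx).
\]
The range $|x|>1$ contributes $O(1)$. The remainder is bounded by a constant
times $\int\min(|y|,1/|x|)\Lambda(dx)$. The parent has transition densities, so
$\omega$ and $\Lambda$ have densities, and this integral is $o(|y|)$ by
dominated convergence. Hence $|Q|=e^{o(|y|)}$.

Next, $\mu$ has no zeros in the strip and satisfies
\begin{equation}\label{mudecay}
|\mu(b+iy)|=e^{-\pi|y|/2+o(|y|)}.
\end{equation}
For (B) this follows from Eq.~(\ref{muB}). Stirling's formula then gives
\begin{equation}\label{decay}
|M_1Q|(b+iy)=e^{-\pi|y|/(2\beta)+o(|y|)},
\end{equation}
uniformly on closed substrips. Once Eq.~(\ref{mellin}) is proved for (B),
Eqs.~(\ref{muL}) and (\ref{decay}) show that $\mu$ for (L) also has no zeros and
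satisfies Eq.~(\ref{mudecay}). The argument can then be repeated for (L).

By Eqs.~(\ref{rec}), (\ref{Iq}) and (\ref{Qrec}), the ratio $M/(M_1Q)$ has
period $\beta$. It is analytic in a strip wider than $\beta$, so it extends to
an entire function. By Eq.~(\ref{decay}) it is $o(e^{2\pi|y|/\beta})$, which
forces all its nonconstant Fourier coefficients to vanish. Its value at $a=0$ is
$1$. This proves Eq.~(\ref{mellin}).

Mellin inversion now gives
\[
f(t)=\frac{1}{2\pi i\beta}\int_{-i\infty}^{i\infty}
x_0^{\alpha a}M_1(a)Q(a)\,t^{-1-a/\beta}da.
\]
Because $\omega$ has a density, $|m(\theta+iy)|<m(\theta)$ for $y\ne0$, and
$m(b+iy)\to0$ as $|y|\to\infty$, locally uniformly in $b$. Thus $\theta$ is the
only zero of $D$ in some strip $0\le\mathrm{Re}\,a\le\theta+\beta\epsilon<a_*$.
Equation~(\ref{Qrec}) continues $Q$ to this strip and preserves
Eq.~(\ref{decay}). Shifting the contour across the simple pole at $\theta$ gives
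Eq.~(\ref{tail}).

\section{Universality of the exponent}\label{appC}

We describe round $k$ by a scale $z_k$ and a duration $\Delta_k$, both set to
zero after absorption, so that $\tau=\sum_k\Delta_k$. For (B$'$), $z_k$ is the
operational time from the start of the round to the next zero of the parent. For
(L$'$), $z_k=B(x)$, where $x$ is the position at the start of the round. Here
$B$ is an increasing homeomorphism of $[0,\infty)$, regularly varying with index
$\alpha$. It is chosen so that $R_{\lfloor B(x)T\rfloor}/x$ converges to the LF
(L), where $R_n$ is the walk started at the origin.

In both cases $(\Delta_k,z_{k+1})$ depends on the past only through $z_k$. A
subscript $z$ will mean $z_0=z$, and $C$ and $c$ denote positive constants. Let
$N(z)$ be the mean time that the clock needs to reach the level $z$. We use
standard facts on regular variation \cite{bgt}. They include Potter's bounds and
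$N(z)\bar\Pi(z)\to\sin(\pi\beta)/(\pi\beta)$.

Fix $\theta<s<r<a_*$. The proof rests on three properties.

(a) As $z\to\infty$, the pair $(\Delta_0/N(z),z_1/z)$ converges in law to
$(\Delta,W)$, with $\Delta>0$ and $W$ distributed as in the main text. Also
$\Pr_z(z_1>0)\to\Pr(W>0)$.

(b) For all $z>0$,
\[
\langle z_1^r\rangle_z\le C(1+z)^r,\quad
\langle\Delta_0^{r/\beta}\rangle_z\le CN(1+z)^{r/\beta}.
\]

(c) $\Pr_z(z_1>0)\le\rho<1$, and $z_1$ has unbounded support.

(i) \emph{Verification of \textup{(a)--(c)}.} Property (c) follows from the
assumptions on (B$'$) and from symmetry for (L$'$), the overshoot of the clock
being unbounded.

By the stable functional limit theorem, the passage time of the clock over $z$,
divided by $N(z)$, converges jointly with the relative overshoot $u/z$. The
limit of $u/z$ is $O_\beta$. Moreover $\Pr(u>v)\le N(z)\bar\Pi(v)$, so Potter's
bounds give
\begin{equation}\label{over}
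\langle u^r\rangle\le C(1+z)^r .
\end{equation}

For (B$'$), let $N_X$ be the renewal function of the zeros of $X$. The
probability that, a time $u$ after a zero, the parent is in a positive excursion
with more than $wu$ left to run is
\[
\int_0^u n_+\big((1+w)u-v\big)\,dN_X(v).
\]
For $w>0$ and $u\to\infty$ this tends to
\[
p\,\frac{\sin\pi\nu}{\pi}\int_0^1\frac{v^{\nu-1}dv}{(1+w-v)^\nu}=p\Pr(O_\nu>w).
\]
Negative excursions give the same limit with $1-p$ in place of $p$. The two
limits add up to $1$ as $w\to0$, so $\Pr(X(u)>0)\to p$. Thus $z_1/z$ converges
to $O_\beta O_\nu$ with probability $\kappa$ and to zero otherwise. By
Appendix~\ref{appA} this limit has the moments of $W$, which proves (a). For
(b), apply Eq.~(\ref{over}) to the clock and then to the zeros of $X$, and use
Jensen's inequality with $\langle\Delta_0\rangle_z=N(z)$.

The potentials mentioned in the main text do belong to (B$'$). Their scale
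function and speed measure are asymptotically those of Eq.~(\ref{pot}). By
Kasahara's Tauberian theorem \cite{kas,wat}, so are the tails $n_\pm$.
Excursions reach $x_0$ at a positive rate, whence $\Pr(\zeta>T)\le Cn_+(T)$.
Finally, $\Pr(X(T)>0)$ is continuous and less than $1$, with limits $1/2$ and
$p$ at $T=0$ and $T=\infty$.

For (L$'$), the functional limit theorem gives joint convergence of the rescaled
$\zeta$ and $X(\zeta)$. Since $Y(\sigma)=X(\zeta)+R_u$ with a fresh walk $R$,
and the limit has no atom at zero, (a) follows. For (b), let
$\pi_n=\Pr(\min_{k\le n}R_k\ge0)$, which is of order $n^{-1/2}$ by the Sparre
Andersen theorem \cite{feller}. With $j=\lceil B(x)\rceil$, the Markov property
and the Harris inequality for increasing events give
\[
\pi_{j+n}\ge\pi_j\Pr(R_j\ge x)\Pr(\zeta>n\,|\,X(0)=x).
\]
The middle factor is bounded below for large $x$. By monotonicity in $x$ we
conclude that $\Pr_z(\zeta>n)\le C[(1+z)/n]^{1/2}$ for all $z$. Since $r<1/2$,
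the bound on $\Delta_0$ follows from
$\langle\Delta_0^{r/\beta}\rangle\le\langle N(\zeta)^{r/\beta}\rangle$.
Truncation and Chebyshev's inequality give $\Pr(|R_n|>x)\le Cn/B(x)$ for
$x\ge1$, so $\langle B(|R_n|)^r\rangle\le C(1+n)^r$. The bound on $z_1$ now
follows from $z_1\le B(|R_u|)$ and Eq.~(\ref{over}).

(ii) \emph{A lower bound.} Let $U$ be the expected occupation measure of the
chain $z_k$ on $(0,\infty)$. Put $G(y)=U((y,\infty))$ and
$H(y)=\Pr(\max_kz_k>y)$. By (c),
\[
0<H\le G\le H/(1-\rho).
\]
Since $\langle W^s\rangle>1$, property (a) provides $A>1$ and $y_0$ such that
$\langle z_1^s;z_1<Az\rangle_z\ge z^s$ for $z\ge y_0$. Kill the chain
additionally whenever $z_{k+1}\ge Az_k$, and stop it on leaving
$[y_0,\lambda y]$, where $\lambda\ge1$. Then $z_k^s$ is a bounded submartingale.
For $y_0\le y<z\le\lambda y$, optional stopping gives
\[
y^s\le y_0^s+(A\lambda y)^s\,{\Pr}_z(\max_kz_k>\lambda y).
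\]
Therefore $H(\lambda y)\ge\frac12(A\lambda)^{-s}H(y)$ once $y^s\ge2y_0^s$. As
$G$ is bounded, it follows for large $y$ and all $x>0$ that
\begin{equation}\label{potter}
G(y)\ge cy^{-s},\qquad \frac{G(xy)}{G(y)}\le C\max(1,x^{-s}).
\end{equation}
Define $U_y(dv)=U(y\,dv)/G(y)$. For $r'>s$ and $\varepsilon<1$,
Eq.~(\ref{potter}) gives
\begin{equation}\label{small}
\int_0^\varepsilon(y^{-1}+v)^{r'}U_y(dv)\le C\big(y^{s-r'}+\varepsilon^{r'-s}\big).
\end{equation}

(iii) \emph{Regular variation of $G$.} The Markov property gives
\[
\frac{G(xy)}{G(y)}=\frac{\Pr(z_0>xy)}{G(y)}+\int{\Pr}_{vy}(z_1>xy)\,U_y(dv).
\]
By Eq.~(\ref{potter}) and Helly's theorem, any sequence $y\to\infty$ has a
subsequence along which the left-hand side converges to a nonincreasing function
$g(x)$. The first term on the right vanishes in the limit, because
$\langle z_0^r\rangle<\infty$. The range $v<\varepsilon$ is negligible by (b),
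Markov's inequality and Eq.~(\ref{small}). For $v\ge\varepsilon$, (a) shows that
the integrand converges uniformly to the continuous function $\Pr(W>x/v)$. Hence
\[
g(x)=\langle g(x/W);\,W>0\rangle .
\]
In the variable $\ln x$ this is a convolution equation whose kernel $\omega$ has
a density. By Deny's theorem \cite{deny}, every nonnegative locally integrable
solution is almost everywhere a mixture of exponential solutions. Here these are
the powers $x^{-a}$ with $\langle W^a;W>0\rangle=1$. One root is $\theta$. Any
other root is negative by convexity, and is excluded because $g$ is
nonincreasing. Since $g$ is monotone and $g(1)=1$, we obtain $g(x)=x^{-\theta}$.
Thus $G$ varies regularly with index $-\theta$.

(iv) \emph{Return to clock time.} We telescope $1-e^{-\tau/N(y)}$ along the
remaining times $\sum_{i\ge k}\Delta_i$, in the spirit of implicit renewal
theory \cite{goldie}. This gives
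\[
\frac{1-\langle e^{-\tau/N(y)}\rangle}{G(y)}=\int h_y(v)\,U_y(dv),
\]
where
\[
h_y(v)=\big\langle e^{-(\tau-\Delta_0)/N(y)}-e^{-\tau/N(y)}\big\rangle_{vy}.
\]
Let $z_0/y\to v>0$. Any finite number of the terms $\Delta_k/N(y)$ then converge
jointly. This follows from (a), and from (b) on the event that a scale $z_k/y$
tends to zero. By (c), the later terms vanish with probability close to $1$. So
$h_y$ converges locally uniformly to a function $h$, which is positive because
$\Delta>0$.

We have $0\le h_y\le1$. For $v\le1/2$ and $s<r'<r$, property (b) and Potter's
bounds give
\[
h_y(v)\le\big\langle[\Delta_0/N(y)]^{r/\beta}\big\rangle_{vy}\le C(y^{-1}+v)^{r'}.
\]
With Eq.~(\ref{small}) and part (iii), the integral therefore converges to
$\theta\int h(v)v^{-1-\theta}dv\in(0,\infty)$. Karamata's Tauberian theorem
(Corollary 8.1.7 of Ref.~\cite{bgt}) now yields
\begin{equation}\label{SG}
\mathscr{S}(N(y))\sim c\,G(y).
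\end{equation}
Since $N$ varies regularly with index $\beta$, this proves Eq.~(\ref{univ}).

\section{Passage from the survival probability to the density}\label{appD}

Consider (B$'$) with the stable clock, and let $p_t(v)$ be the density of
$T(t)$. In round $k$, the passage time $t$, the operational time $v$ elapsed
just before passage, and the passing jump $J$ have the joint law
$p_t(v)\,dt\,dv\,\Pi(dJ)$ on $v<z_k<v+J$. Here $\Pi$ is the jump measure of the
clock. Since $p_t(v)=v^{-1}p_{t/v^\beta}(1)$, it follows that
\[
\tau=\sum_kc_k\eta_k,\qquad c_k=v_k^\beta\le z_k^\beta .
\]
The $\eta_k$ are independent of each other and of all the $c_k$. Their density
is $\chi(x)=\Gamma(\beta)p_x(1)=\Gamma(1+\beta)\,x\,\Phi_\beta(x)$ for $x>0$,
where $\Phi_\beta$ is the M-Wright function. This function is entire, and it and
its derivative decay faster than any exponential on the positive axis
\cite{mainardi}. Hence $\chi$, extended by zero, is Lipschitz, with
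$|\chi'(x)|\le Ce^{-x}$ and $\langle e^\eta\rangle<\infty$.

Let $c_*=\max_kc_k$ and $\Sigma=\sum_kc_k$. Let $\tau'$ be the sum for $\tau$
with the term of largest weight removed. Given the weights, the density of
$\tau$ is $f_c(t)=\langle\chi((t-\tau')/c_*)\rangle/c_*$. Convexity gives
$\langle e^{\tau'/\Sigma}\rangle\le\langle e^\eta\rangle$, and therefore
\[
|f_c'(t)|\le\frac{Ce^{-t/\Sigma}}{c_*^2}\le
\frac{C}{c_*^{2}}\min\{1,(\Sigma/t)^3\}.
\]

We now average over the weights. The event $c_*>t$ contributes at most
$Ct^{-2}G(t^{1/\beta})$. On the event $b/2<c_*\le b$ we have
$\Sigma\le\sum_kd_k$, where $d_k=\min(z_k^\beta,b)$. Furthermore
\[
\Big(\sum_kd_k\Big)^3\le3\sum_kd_k\Big(\sum_{i\ge k}d_i\Big)^2 .
\]
By (c), the number of remaining rounds has a uniformly geometric tail. The mean
of the right-hand side is thus at most
\[
Cb^2\Big\langle\sum_kd_k\Big\rangle=Cb^2\int_0^bG(v^{1/\beta})\,dv.
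\]
Summing over $b=t,t/2,t/4,\dots$, we find that the event $c_*\le t$ contributes
at most
\[
\frac{C}{t^3}\int_0^t\Big(1+\log_2\frac tv\Big)G(v^{1/\beta})\,dv
\le\frac{C}{t^2}\,G(t^{1/\beta}),
\]
where we used Eq.~(\ref{potter}) and $s<\beta$. By Eq.~(\ref{SG}), $f$ is
therefore Lipschitz on $[t,2t]$ with constant $C\mathscr{S}(t)/t^2$ for large
$t$. Consequently
\[
\mathscr{S}(t)-\mathscr{S}((1+\varepsilon)t)
=\varepsilon tf(t)+O(\varepsilon^2\mathscr{S}(t)).
\]
Divide by $\varepsilon\mathscr{S}(t)$, let $t\to\infty$ using Eq.~(\ref{univ}),
and then let $\varepsilon\to0$. This gives
$tf(t)/\mathscr{S}(t)\to\theta/\beta$.

\end{appendix}

\begin{thebibliography}{99}

\bibitem{feller} W. Feller, \emph{An Introduction to Probability Theory and Its
Applications}, Vol. II, 2nd ed. (Wiley, New York, 1971).

\bibitem{chech} A. V. Chechkin, R. Metzler, V. Y. Gonchar, J. Klafter, and
L. V. Tanatarov, J. Phys. A \textbf{36}, L537 (2003).

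\bibitem{some} I. M. Sokolov and R. Metzler, \emph{L{\'e}vy flights as
subordination process: first passage times}, arXiv preprint (2004); see also
J. Phys. A \textbf{37}, L609 (2004).

\bibitem{sovo} R. Song and Z. Vondra\v{c}ek, Probab. Theory Relat. Fields
\textbf{125}, 578 (2003); Electron. Commun. Probab. \textbf{13}, 325 (2008).

\bibitem{hurd} T. R. Hurd, \emph{Credit risk modeling using time-changed
Brownian motion}, arXiv:0904.2376.

\bibitem{koren} T. Koren, M. A. Lomholt, A. V. Chechkin, J. Klafter, and
R. Metzler, Phys. Rev. Lett. \textbf{99}, 160602 (2007).

\bibitem{kuz} A. Kuznetsov, Ann. Probab. \textbf{39}, 1027 (2011).

\bibitem{kmr} M. Kwa\'snicki, J. Ma{\l}ecki, and M. Ryznar, \emph{First passage
times for subordinate Brownian motions}, arXiv:1110.0401.

\bibitem{huku} T. R. Hurd and A. Kuznetsov, J. Appl. Probab. \textbf{46}, 181
(2009).

\bibitem{budd} T. Budd, \emph{The peeling process on random planar maps coupled
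to an $O(n)$ loop model}, arXiv:1809.02012.

\bibitem{kpv} A. E. Kyprianou, J. C. Pardo, and M. Vidmar, J. Appl. Probab.
\textbf{58}, 254 (2021).

\bibitem{ksv} P. Kim, R. Song, and Z. Vondra\v{c}ek, \emph{Positive self-similar
Markov processes obtained by resurrection}, arXiv:2206.06189.

\bibitem{pasa} P. Patie and M. Savov, Electron. J. Probab. \textbf{23}, no. 75
(2018).

\bibitem{skb} I. M. Sokolov, J. Klafter, and A. Blumen, Phys. Rev. E
\textbf{64}, 021107 (2001).

\bibitem{brso} D. Brockmann and I. M. Sokolov, Chem. Phys. \textbf{284}, 409
(2002).

\bibitem{skew} \emph{Explicit kernels and exit laws for skew Brownian semigroups
under $\alpha$-stable subordination}, arXiv:2612.42957.

\bibitem{wat} S. Watanabe, Proc. Sympos. Pure Math. \textbf{57}, 157 (1995).

\bibitem{mabr} S. N. Majumdar and A. J. Bray, Phys. Rev. Lett. \textbf{81}, 2626
(1998).

\bibitem{gated} Y. Scher, A. Kumar, M. S. Santhanam, and S. Reuveni,
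\emph{Continuous gated first-passage processes}, arXiv:2211.09164.

\bibitem{bertoin} J. Bertoin, \emph{L{\'e}vy Processes} (Cambridge University
Press, Cambridge, 1996).

\bibitem{rofo} B. A. Rogozin and S. G. Foss, Theory Probab. Appl. \textbf{23},
155 (1978).

\bibitem{kupa} A. Kuznetsov and J. C. Pardo, Acta Appl. Math. \textbf{123}, 113
(2013).

\bibitem{bgt} N. H. Bingham, C. M. Goldie, and J. L. Teugels, \emph{Regular
Variation} (Cambridge University Press, Cambridge, 1987).

\bibitem{kas} Y. Kasahara, Japan. J. Math. \textbf{1}, 67 (1975).

\bibitem{deny} J. Deny, S{\'e}minaire Brelot-Choquet-Deny, Th{\'e}orie du
potentiel \textbf{4}, expos{\'e} 5 (1959--1960).

\bibitem{goldie} C. M. Goldie, Ann. Appl. Probab. \textbf{1}, 126 (1991).

\bibitem{mainardi} F. Mainardi, \emph{Fractional Calculus and Waves in Linear
Viscoelasticity} (Imperial College Press, London, 2010), Appendix F.

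\end{thebibliography}

\end{document}
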